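# Calculating Galois groupoids of first order nonlinear differential equations with parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Galois groupoid of a differential equation with parameters records all algebraic partial differential equations that the general solution satisfies as a function of its initial value and of the parameters. We give an algorithm that calculates this groupoid for every equation $y'=f(t_1,\dots,t_n,x,y)$ with $f$ a rational function. No degree or order bound is part of the input. In particular, isomonodromy and hypertranscendence of the general solution are decidable for these equations.

## 1. Introduction

Parameterized differential Galois theory [CS] turns questions about hypertranscendence of solutions of linear differential equations into calculations of groups. These calculations have been made algorithmic for equations of order two [Dr, Ar], for certain inhomogeneous equations [HMO], and for equations of order three [MO]. For a nonlinear equation, the group is replaced by the Galois groupoid of Malgrange and Umemura [Ma, Um]. Its parameterized version has been determined for particular equations, such as Painlevé VI [BCD].

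In this paper, we give an algorithm that calculates the groupoid of an arbitrary equation
$$y'=f(t_1,\dots,t_n,x,y),\qquad f\in\overline{\mathbb Q}(t_1,\dots,t_n,x,y).$$
It finds all differential algebraic relations of the general solution with respect to the initial value and the parameters. Among other things, it decides hypertranscendence in each of these variables, finds all isomonodromic directions, and decides whether there is a rational, Liouvillian, or Riccati first integral.

Without parameters, the possible groupoids were classified by Casale [Ca]. They are distinguished by the existence of rational solutions of certain auxiliary equations, which can be found once a degree bound is supplied [CC]. The difficulty is to produce the bound. For rational first integrals this is Poincaré's problem, and the degree and local types of the equation do not suffice [LN]. That problem was recently solved over $\overline{\mathbb Q}$ in [P]. For Liouvillian equations without rational first integrals, integrating factors were bounded in [CLP]. We bound the remaining two objects, isomonodromic deformations and projective structures, and show how to recover the parameterized groupoid from them. Since we need the result of [P] over fields containing parameters, we include a proof in that setting.

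Our algorithm uses the structure theorem for flat connections of rank two [CoS, LPT] and the linear algorithm of [Dr, Ar]. Several ideas come from other earlier work. The two parts of Lemma 3.4 are modeled on algebraization by auxiliary sections, as in [Bost], and on the use of the Hodge index theorem in [Zh]. Lemma 3.5 refines an argument of [Jo]. Cases 1 and 2 of Proposition 3.9 are close to [CLP]. Proposition 3.10 is a form of a theorem of Kiso [Ki], and the proof of Proposition 3.11 is in the spirit of [Ax].

Section 2 fixes the terminology and states the facts that we use. Section 3 contains the main theorem and the algorithm.

## 2. Basic definitions and facts

### 2.1. The general solution and its groupoid

Let $\mathbf k$ be the algebraic closure of $\mathbb Q(t_1,\dots,t_n)$, let $\partial_i=\partial/\partial t_i$, and let $\Pi=\{\partial_1,\dots,\partial_\ell\}$, where $0\le\ell\le n$. Let
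$$K=\mathbf k(x,y),\qquad f\in K,\qquad D=\partial_x+f\partial_y .$$
Let $R\supset K$ be a field to which $\partial_x,\partial_y,\Pi$ extend as commuting derivations, and let $c$ be a new variable. The Taylor homomorphism
$$\tau:R\to R[[c-x]],\qquad \tau(w)=\sum_j D^j(w)\frac{(c-x)^j}{j!}$$
satisfies $\partial_c\tau=\tau D$ and $D\tau=0$. The series $\varphi=\tau(y)$ is the *general solution*: it is the value at $c$ of the solution through $(x,y)$. The chain rule reads
$$\partial_y\tau(w)=\tau(w_y)\varphi_y,\qquad \partial_i\tau(w)=\tau(\partial_iw)+\tau(w_y)\partial_i\varphi. \tag{1}$$

**Definition 2.1.** Let $I\subset K(c)\{Y\}$ be the prime ideal of differential polynomials, with respect to $\partial_y$ and $\Pi$, that vanish at $\varphi$. The *parameterized Galois groupoid* is the differential variety defined by $I$. To *calculate* it means to find a characteristic set of $I$.

Thus the groupoid is the Zariski closure of the jets of the flow. It is the transverse part of Malgrange's groupoid.

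Order the monomials $\theta$ in $\Pi$ by degree and then lexicographically, with $\partial_1<\dots<\partial_\ell$. Rank the derivatives $\theta\partial_y^jY$ first by $\theta$ and then by $j$. Call a derivative *principal* if its value at $\varphi$ is algebraic over the field generated over $K(c)$ by the lower ones. The principal derivatives are the derivatives of finitely many minimal ones, the *leaders*. Put
$$E_\theta=K(c)\big(\theta'\partial_y^j\varphi:\ \theta'\le\theta,\ j\ge0\big).$$
Let $a(\theta)$ be the transcendence degree of $E_\theta$ over the preceding field, which is $K(c)$ for $\theta=1$. Then $\theta\partial_y^jY$ is principal if and only if $j\ge a(\theta)$.

**Lemma 2.2.** *Given the leaders, one can calculate the groupoid.*

*Proof.* First, membership in $I$ is decidable. Clear denominators, so that a given $Q$ lies in the ring generated over $K[c]$ by the derivatives of $Y$ up to some order and the inverse of the denominator of $f(c,Y)$. The derivation $\partial_c$ acts on this Noetherian ring by $\partial_cY=f(c,Y)$. Find $j$ with $\partial_c^jQ\in(Q,\dots,\partial_c^{j-1}Q)$. Then $Q(\varphi)=0$ if and only if its first $j$ Taylor coefficients vanish.

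Now treat the leaders in increasing order. For each, search for a nonzero element of $I$ involving only this leader and lower non-principal derivatives. Factor it over the field already constructed, and select the factor that vanishes at $\varphi$. After clearing denominators and autoreducing, these minimal polynomials form a characteristic set. ∎

### 2.2. Auxiliary equations

We call $D$ *integrable* if $K^D\ne\mathbf k$. This holds if and only if $\varphi$ is algebraic over $K(c)$. Indeed, a first integral $\Phi$ gives $\Phi(c,\varphi)=\Phi(x,y)$. Conversely, the minimal polynomial of $\varphi$ has coefficients in $K^D(c)$, and $\varphi_y\neq 0$.

Consider the following equations for elements of $K$:
$$DF+jf_yF=0\qquad(F\ne0,\ 0\ne j\in\mathbb Z),\tag{2}$$
$$Db+f_yb+f_{yy}=0,\tag{3}$$
$$Dq+2f_yq+f_{yyy}=0,\tag{4}$$
$$Dg-f_yg=\partial f\qquad(\partial\in\mathbf k\Pi).\tag{5}$$
A rational first integral gives a solution of (2), a solution of (2) gives one of (3), and a solution of (3) gives one of (4), by
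$$F=\Phi_y,\qquad b=F_y/(jF),\qquad q=b_y-b^2/2.$$
Equation (2) says that $F^{1/j}\omega$ is closed, where $\omega=dy-f\,dx$. Equations (3) and (4) are solvable exactly when there is a Liouvillian, respectively Riccati, first integral [Si, CC]. Equation (5) says that $\partial+g\partial_y$ commutes with $D$. The $\partial$ for which it is solvable form a $\mathbf k$-space $\mathcal V$, the space of *isomonodromic directions*.

A solution $q$ of (4) is called a *projective structure*. It makes
$$u_{yy}=-\tfrac12qu,\qquad Du=\tfrac12f_yu\tag{6}$$
a flat $\mathfrak{sl}_2$-connection. The ratio $h$ of two independent solutions satisfies $Dh=0$ and has Schwarzian derivative $\{h;y\}=q$. We write $G\subset\mathrm{PGL}_2$ for the projective Galois group of (6).

**Theorem 2.3** ([LPT, Theorem E], extending [CoS])**.** *A flat meromorphic $\mathfrak{sl}_2$-connection on a complex projective manifold has at least one of the following properties.*

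1. *Its Galois group is virtually abelian.*
2. *Up to projective and birational gauge equivalence, it is the pullback of a connection on a curve by a rational map.*
3. *It has regular singularities and Zariski dense monodromy. Its projective monodromy is induced by a rational map to a polydisk Shimura orbifold $\mathbb D^r/\Lambda$ and a tautological embedding of the arithmetic lattice $\Lambda$ into $\mathrm{PSL}_2(\mathbb C)$.*

### 2.3. Foliations on surfaces

We refer to [Br] for this material. Embed $\mathbf k$ in $\mathbb C$. By Seidenberg's algorithm, blow up $\mathbb P^2$ until the foliation $\mathcal F$ defined by $D$ has reduced singularities. Each of them is either a saddle-node or a nondegenerate point with eigenvalue ratio outside $\mathbb Q_{>0}$. Each has exactly two formal separatrices, smooth and transverse. Exceptional curves of further blow-ups are invariant. Blow up every singular point once more, so that all irreducible invariant curves are smooth.

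Let $X$ be the resulting surface and $\Sigma$ the singular scheme, with $|\Sigma|$ points. The normal and canonical bundles $N$ and $K_{\mathcal F}$ of the foliation fit into
$$0\to N^*\to\Omega^1_X\to \mathcal I_\Sigma K_{\mathcal F}\to0.\tag{7}$$
Fix a very ample divisor $H$, and put $\deg C=C\cdot H$. We use two classical theorems.

* If there are infinitely many invariant algebraic curves, then $D$ is integrable [Jo].
* If a separatrix of a nondegenerate reduced singularity has finite holonomy, then there is a local first integral $z_1^{m_1}z_2^{m_2}$ with coprime $m_1,m_2>0$ [MM].

## 3. The algorithm

**Theorem 3.1.** *There is an algorithm that, given $f\in K$ and $\Pi$, calculates the parameterized Galois groupoid of $y'=f$ and the space $\mathcal V$ of isomonodromic directions.*

**Corollary 3.2.** *One can decide whether $y'=f$ has a rational, Liouvillian, or Riccati first integral. One can also decide whether its general solution is hypertranscendental in the initial value, and whether it is hypertranscendental in a given parameter.*

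The algorithm proceeds as follows.

1. Decide whether $D$ is integrable (Section 3.2). If it is, the only leader is $Y$. Moreover $\mathcal V=\mathbf k\Pi$, because $g=-\partial\Phi/\Phi_y$ solves (5).
2. Otherwise, compute $\mathcal V$ (Section 3.3) and decide whether there is a projective structure (Section 3.4).
3. If there is none, obtain the leaders from $\mathcal V$ (Section 3.5).
4. If there is one, obtain the leaders from a linear equation of order two (Section 3.6).

In each case, Lemma 2.2 finishes the calculation.

### 3.1. Preparation

A quantity is called *bounded* if its absolute value is at most a number computable from $f$. A rational function has bounded degree if its polar divisor on $X$ does. Solutions of bounded degree of $D\Phi=0$ and of (2)–(5) can be found by elimination theory.

Consider the positive rational numbers among $-\lambda/\lambda'$ and $-\lambda'/\lambda$, where $\lambda,\lambda'$ are the eigenvalues at a nondegenerate point of $\Sigma$. Let $\mathcal R$ be the finite set of products of at most $|\Sigma|$ such numbers.

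**Lemma 3.3.**

1. *Let $C$ be an irreducible invariant curve. Let $v$ be a holomorphic first integral near $C\setminus\Sigma$ that vanishes on $C$ to order $m\geq1$. Suppose that its leading coefficient along $C$ is meromorphic at $\Sigma$. Then $v$ extends to a neighborhood of $C$. At each point of $C\cap\Sigma$, it has the form $z_1^mz_2^{m'}$ with $m'\ge1$.*
2. *Let $v\ne0$ be a holomorphic first integral near a connected invariant curve $W$, vanishing on $W$. Then the ratio of any two multiplicities of $\operatorname{div}v$ lies in $\mathcal R$, and the components of $W$ have bounded self-intersection. If $D$ is not integrable, then $\operatorname{div}v$ has a branch that meets $W$ and is not contained in it.*

*Proof.* (1) The holonomy of $C$ preserves $v$, so it is finite. Hence $C$ is not the strong separatrix of a saddle-node. The leading coefficient of $v$ is horizontal for the linearization of $\mathcal F$ along $C$. On a weak separatrix, this rank one connection is irregular and has no nonzero meromorphic solution. So every singular point on $C$ is nondegenerate and has a monomial first integral. Being invariant under the holonomy, $v$ is a holomorphic function of that monomial.

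(2) At a singular point, the ratio of the two multiplicities is minus a ratio of the eigenvalues. The first claim follows by connectedness, and the second from $\operatorname{div}v\cdot C=0$ for $C\subset W$. If there is no further branch, then the nearby level curves of $v$ are compact, so $D$ is integrable. ∎

The next lemma is our main tool for bounding degrees.

**Lemma 3.4.** *Let $C$ be an irreducible invariant curve, and let $v$ be a holomorphic first integral near $C$ that vanishes on $C$ to order $m\geq1$.*

1. *If $D$ is not integrable, then $\deg C\le m\,|C^2|\deg K_{\mathcal F}$.*
2. *Suppose that $v$ is a morphism $X\to\mathbb P^1$ with connected fibers of degree $d\geq 2m\deg C$. Then $\deg C\le4m\,|C^2|\,(\deg K_{\mathcal F}+H^2)$.*

*Proof.* Choose a smooth non-invariant curve $\Gamma\in|H|$ that misses $\Sigma$ and is transverse to $C$. Let $S_0\subset X\times\Gamma$ be the germ, along the diagonal $\sigma\cong\Gamma$, of the set of pairs $(p,s)$ with $p$ on the local leaf through $s$. It is a smooth surface in which $\sigma$ has conormal bundle $K_{\mathcal F}|_\Gamma$.

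For each of the $\deg C$ points $s\in\Gamma\cap C$, take a coordinate $\zeta$ on $\Gamma$ at $s$ with $v|_\Gamma=\zeta^m$. Let $S_s$ be the normalization of $\{v(p)=\zeta^m\}$ near $C\times\{s\}$. It contains the germ of $S_0$ at $(s,s)$, and the projection $\pi$ to $X$ has degree $m$.

Locally $v=z_1^mz_2^{m'}$ with $m'\ge0$, so $S_s$ is the normalization of $(\zeta/z_1)^m=z_2^{m'}$. Hence $S_s$ is smooth and $V_s=\pi^*C$ is a smooth reduced compact curve. We have
$$V_s^2=mC^2,\qquad V_s\cdot\pi^*H=m\deg C,\qquad V_s\cdot\sigma=1.$$
The components of $V_s$ are disjoint. So the component $V_s^0$ that meets $\sigma$ has self-intersection $m_0C^2$ with $1\le m_0\le m$.

(1) The germ $S_0$ is Zariski dense in $X\times\Gamma$, for otherwise there would be infinitely many invariant curves. Let $\mathcal A$ be ample on $X\times\Gamma$. The dimension of $H^0(\mathcal A^e)$ grows like $e^3$. Vanishing on $S_0$ to order $j$ along $\sigma$ imposes $O(je+j^2)$ conditions. Hence there are sections $\Psi$ of $\mathcal A^e$ whose exact orders $j$ satisfy $j/e\to\infty$ as $e\to\infty$.

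Let $\nu_s$ be the order of $\Psi$ along $V_s^0$. Then
$$O(e)=\operatorname{div}\Psi\cdot V_s^0\ \ge\ j+\nu_sm_0C^2 .$$
So $C^2<0$ and $\nu_s\ge(j-O(e))/(m|C^2|)$. The leading coefficient of $\Psi$ along $\sigma$ is a nonzero section of a line bundle of degree $j\deg K_{\mathcal F}+O(e)$. It vanishes at each $s$ to order at least $\nu_s$. Sum over $s$, divide by $j$, and let $e\to\infty$.

(2) All the surfaces above lie in the normalization of $X\times_{\mathbb P^1}\Gamma$, which has degree $d$ over $X$. Put
$$\xi=\sigma-\pi^*H/d,\qquad V=\sum_sV_s .$$
Both are orthogonal to a fiber of the projection to $\Gamma$. The Hodge index theorem gives $\xi^2\le0$ and $(\xi\cdot V)^2\le\xi^2V^2$. It remains to substitute
$$\xi^2=-\deg K_{\mathcal F}-\frac{H^2}d,\qquad V^2=mC^2\deg C,\qquad \xi\cdot V=\Big(1-\frac{m\deg C}d\Big)\deg C\ge\frac{\deg C}2 .\qquad∎$$

**Lemma 3.5.** *One can compute a class $L\in\operatorname{Pic}X$, possibly zero, and a finite set $\mathcal S\subset\operatorname{Pic}X$ with the following properties.*

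1. *Every irreducible invariant curve $C$ has class in $\mathcal S+\mathbb ZL$. If $C$ misses $\Sigma$, its class is in $\mathbb ZL$.*
2. *The class $c_1(L)$ comes from $H^1(X,N^*)$, and $L^2=L\cdot N=L\cdot C=0$.*

*Consequently, $\deg C$ is bounded if $L=0$. It is also bounded if there is a nef $\mathbb Q$-divisor $A$ with $\deg A$ and $A\cdot C$ bounded and $|A\cdot L|\ge1$.*

*Proof.* Let $\chi:\operatorname{Pic}X\to H^1(\mathcal I_\Sigma K_{\mathcal F})$ be the map induced by $c_1$ and (7). Its kernel consists of the classes that come from $H^1(N^*)$. Since $N^*\wedge N^*=0$, the kernel is totally isotropic. By the Hodge index theorem, it has the form $\mathbb ZL$.

If $w_i$ are local equations of $C$, then the restrictions of $dw_i/w_i$ to the leaves are regular sections of $K_{\mathcal F}$. Modulo $\mathcal I_\Sigma$, they glue to a section of $K_{\mathcal F}|_\Sigma$ whose coboundary is $\chi(C)$. This section depends only on which formal separatrices belong to $C$. So there are finitely many computable possibilities for $\chi(C)$. The lattice $\operatorname{Pic}X$ is explicit and coherent cohomology is computable. We therefore find $L$ and $\mathcal S$ by solving linear systems in integers.

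The number $L\cdot M$ depends only on the image of $c_1(M)$ in $H^1(K_{\mathcal F})$. This image vanishes for $M=C$ by the above, and for $M=N$ because of Bott's connection. Finally, a nef class of bounded degree has bounded intersection with each element of $\mathcal S$. So the assumptions on $A$ bound the coefficient of $L$ in $C$. ∎

**Lemma 3.6.** *Let $\pi:X'\to X$ be generically finite, with $X'$ smooth and projective. Let $\alpha$ be a closed rational form defining $\pi^*\mathcal F$, with poles in a normal crossing divisor $Z$. Let $\mathsf H\subset H^1(X'\setminus Z,\mathbb Q)$ be a mixed Hodge substructure with $[\alpha]\in\mathsf H_{\mathbb C}$. If $D$ is not integrable, then some logarithmic form $\gamma\in F^1\mathsf H_{\mathbb C}$ satisfies $\gamma\wedge\alpha\ne0$.*

*Proof.* Otherwise each $\gamma/\alpha$ is an algebraic first integral, hence a constant. If $F^1\mathsf H_{\mathbb C}=0$, then $\mathsf H=0$ and $\alpha$ has a rational primitive. If $F^1\mathsf H_{\mathbb C}=\mathbb C\alpha$, then $\mathsf H$ is $\mathbb Q(-1)$ or the Hodge structure of an elliptic curve. The periods of $\alpha$ are then discrete, and $\int\alpha$ defines a rational map to $\mathbb G_m$ or to an elliptic curve. In every case $D$ has an algebraic first integral, hence a rational one. ∎

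### 3.2. Integrable case

**Proposition 3.7** (cf. [P])**.** *One can decide whether $D$ is integrable.*

*Proof.* Suppose first that it is. Reduced singularities cannot be base points of a pencil of invariant curves. So there is a first integral $\Phi:X\to\mathbb P^1$ that is a morphism with connected fibers, say of degree $d$. Let $d_b$ be the degree of the reduced fiber over $b$. The divisor of $d\Phi$ gives
$$\deg N=2d-\sum_b(d-d_b).\tag{8}$$

Call a fiber *heavy* if all its multiplicities are at least $12$. For such a fiber $d_b\le d/12$, and we put $e_b=\infty$. The other fibers have bounded multiplicities by Lemma 3.3. In each of them, select a component $C$ whose multiplicity $m$ maximizes $m\deg C$, and put $e_b=m$. These fibers contain at most $|\Sigma|$ unselected components in total, and their degrees are bounded by Lemma 3.4(2). Hence (8) shows that
$$\eta d+\sum_{b\text{ heavy}}d_b\ \text{ is bounded},\qquad\text{where }\ \eta=2-\sum_b(1-1/e_b).\tag{9}$$

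The denominator of $\eta$ is bounded, so $d$ is bounded if $\eta>0$. Suppose that $\eta<0$ and that there are $s$ heavy fibers. For $s=1$, $s=2$, and $s\ge3$, we have $\eta\le-1/6$, $\eta\le-1/2$, and $\eta\le2-s$, respectively. Thus $\eta+s/12<0$ for all $s\ge 0$, and $d$ is again bounded.

If $\eta=0$, then the numbers $e_b>1$ form one of the lists
$$(\infty,\infty),\ (2,2,\infty),\ (2,2,2,2),\ (3,3,3),\ (2,4,4),\ (2,3,6).$$
Let $\beta$ be the algebraic form on $\mathbb P^1$ with divisor $\sum(1/e_b-1)\,b$. On a cyclic cover, it becomes a multiple of $dw/w$ in the first two cases and a holomorphic form on an elliptic curve in the others. As a section of $N^*$, the form $\Phi^*\beta$ has order $m/e_b-1$ along a component of multiplicity $m$. This is zero on selected components, and the reduced heavy fibers have bounded degree by (9). So $(\Phi^*\beta)^{12}=F\omega^{12}$, where $F$ has bounded degree and solves (2) with $j=12$.

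The test is now as follows. Within the bounds obtained, look for a first integral and for solutions of (2) with $j=12$. A first integral, or two non-proportional solutions, proves integrability. If we find nothing, $D$ is not integrable. Otherwise $F$ is unique up to a scalar. Consider $\alpha=F^{1/12}\omega$ on a smooth model $\pi:X'\to X$ of $K(F^{1/12})$.

Suppose that $\alpha$ has poles. By the above, $D$ is integrable if and only if $\alpha$ has a nonzero residue $\lambda$ and $\exp(\int\alpha/\lambda)$ is algebraic. This can be tested on the generic curve of a pencil through a regular point of $\alpha$, where it is decided by the algorithm of [Ri, BD].

Suppose that $\alpha$ is holomorphic. We claim that $D$ is integrable if and only if $L\ne0$. Necessity follows from Lemma 3.5(1), applied to a general fiber. For sufficiency, let $\mathsf H\subset H^1(X',\mathbb Q)$ be the kernel of the cup product with $\pi^*L$. Then $\alpha\in\mathsf H_{\mathbb C}$, because $c_1(L)$ comes from $H^1(N^*)$. For every $\gamma\in F^1\mathsf H_{\mathbb C}$, the real class $i\gamma\wedge\bar\gamma$ is isotropic and orthogonal to $\pi^*L$, hence proportional to $\pi^*L$. Therefore $\int\gamma\wedge\bar\gamma\wedge\alpha\wedge\bar\alpha=0$, so $\gamma\wedge\alpha=0$. Now apply Lemma 3.6. ∎

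**From now until the proof of Corollary 3.2, we assume that $D$ is not integrable.**

### 3.3. Computation of the isomonodromic directions

**Proposition 3.8.** *For $0\neq\partial\in\mathbf k\Pi$, the degrees of the solutions of (5) are bounded independently of $\partial$. Hence $\mathcal V$ can be computed.*

*Proof.* Let $g$ be a solution. All our data are defined over a finite extension of $\mathbb Q(t_1,\dots,t_n)$. Move the parameters along the trajectory of $\partial$, with time $s$. This gives a holomorphic family of foliated surfaces $X_s$ with $X_0=X$. On its total space, $D$ commutes with $D'=\partial_s+g\partial_y$.

Near a regular point of $\mathcal F$, choose a function $z$ that is a submersive first integral on each $X_s$. Then $\varrho=D'z$ is a meromorphic function of $(z,s)$ alone. Its poles on $X$ do not depend on the choice of $z$. They form an invariant divisor $\sum(m_i-1)C_i$ with $m_i\ge2$. We have
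$$g=(\varrho-\partial_sz)/z_y,$$
where $\partial_s$ is taken at fixed $x,y$. The zeros of $z_y$ and the poles of $\partial_sz$ are bounded by computable divisors independent of $\partial$. So it suffices to bound $\sum(m_i-1)\deg C_i$.

Choose $z$ so that the family of the curves $C_i$ is $z=0$. Then $\varrho^{-1}$ is $z^{m_i-1}$ times a unit. Consider the problem
$$Dv=0,\qquad D'v=-1,\qquad v|_{z=0}=0.\tag{10}$$
For $v=v(z,s)$, it reads $v_z=-\varrho^{-1}(1+v_s)$ and $v(0,s)=0$. It has a unique holomorphic solution, whose leading term is $-z/(m_i\varrho)$, of order $m_i$. By uniqueness, these solutions glue along $C_i\setminus\Sigma$. The leading coefficient is meromorphic at $\Sigma$, because $D'$ is rational.

By Lemma 3.3(1), $v$ extends across each singular point on $C_i$, on $X$ and on the nearby $X_s$. Cauchy's formula on a circle in $C_i$ around that point shows that the extension is holomorphic in $s$. It vanishes on the second separatrix, to some order $m'$, and solves (10) there too. The identity $\varrho=-(1+v_s)/v_z$ shows that $\varrho$ has a pole of order $m'-1$ along that separatrix.

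We thus obtain one first integral $v$ near each connected component $W$ of $\bigcup C_i$. All branches of $\operatorname{div}v$ outside $W$ have multiplicity one. By Lemma 3.3(2), such a branch exists, so $m_i\in\mathcal R$ and $C_i^2$ is bounded. Every $C_i$ meets $\Sigma$, so there are at most $2|\Sigma|$ of them. Lemma 3.4(1) bounds their degrees.

To compute $\mathcal V$, eliminate the coefficients of $g$ from (5). ∎

### 3.4. Computation of a projective structure

**Proposition 3.9.** *If (4) has a solution, then it has one of bounded degree.*

*Proof.* Let $q$ be a solution, with $h$ and $G$ as in Section 2.2. For a local submersive first integral $z$, the Schwarzian $\{h;z\}$ is a meromorphic function of $z$. Its poles define an invariant divisor $P$, and the projective connection (6) extends without singularities to $X\setminus(P\cup\Sigma)$. The multiplicity of a curve $C$ in $P$ is at most $2+2\kappa_C$, where $\kappa_C$ is the Poincaré–Katz rank along $C$. Since
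$$q=z_y^2\{h;z\}+\{z;y\},$$
it suffices to bound $\deg P$ for some structure. We follow the cases of Theorem 2.3.

*Case 1: $G$ is virtually abelian.* The group $G$ is infinite, because $D$ is not integrable. So for a suitable $h$, one of $dh$ and $dh/h$ is an algebraic closed form $\alpha$. Its conjugates are constant multiples of it. Hence some power $\alpha^j$ is a rational section of $(N^*)^j$. Write
$$\operatorname{div}\alpha=\sum(\epsilon_i-1)C_i\equiv-N,\qquad\epsilon_i\in\mathbb Q\setminus\{1\}.$$
The curves $C_i$ are invariant. The structure $\{\int\alpha;y\}$ has polar divisor at most $2\sum C_i$, so we bound $\sum\deg C_i$.

Let $W$ be the union of the $C_i$ with $\epsilon_i>0$. Along these curves, $v=(\int_0^z\alpha)^j$ is a well-defined first integral of order $j\epsilon_i$. By Lemma 3.3(1), it extends to a neighborhood of $W$, where $\alpha=d(v^{1/j})$. The branches of $\operatorname{div}v$ outside $W$ therefore have multiplicity $j$. By Lemma 3.3(2), the positive $\epsilon_i$ lie in $\mathcal R$. In particular, their denominators $e_i$ are bounded.

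Let $\pi:X'\to X$ be a smooth model of $K(\alpha/\omega)$ on which the polar set $Z$ of $\alpha$ has normal crossings. Its ramification index over $C_i\subset W$ is $e_i$. The set $Z$ misses $\pi^{-1}W$, and $\alpha$ is exact near $\pi^{-1}W$. Apply Lemma 3.6 to the kernel of
$$H^1(X'\setminus Z,\mathbb Q)\to H^1(\pi^{-1}W,\mathbb Q).$$
We get a logarithmic form $\gamma$ that restricts to zero on the components of $\pi^{-1}W$, but not on the leaves.

Its restriction to the leaves is a nonzero rational section of $\pi^*K_{\mathcal F}$. The branch curves and polar curves are invariant. So this section has no pole along any curve not contracted by $\pi$, and it vanishes along those over $W$. Pushing its divisor forward gives
$$\sum_{\epsilon_i>0}\deg C_i/e_i\le\deg K_{\mathcal F}.$$
The remaining curves satisfy
$$\sum_{\epsilon_i\le0}\deg C_i\le\deg N+\sum_{\epsilon_i>0}(\epsilon_i-1)\deg C_i .$$

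*Case 2: $G$ is not virtually abelian, and (6) is pulled back from a curve.* As $X$ is rational, the map is $\psi:X\dashrightarrow\mathbb P^1$. Let $B$ be the class of its pencil. On $\mathbb P^1$, define a divisor $\Delta$ as follows. At an irregular point of rank $\kappa$, its coefficient is $1+\kappa$. At any other point, it is $1-1/e$, where $e\le\infty$ is the order of the projective local monodromy.

We have $\deg\Delta>2$. Indeed, suppose that $\deg\Delta\le2$. If all singularities are regular, then the monodromy group is a quotient of a spherical or Euclidean orbifold group, so it is virtually abelian. Otherwise, since $\kappa\in\frac12\mathbb Z$, after at most a double cover there is a single singular point, of rank one. Its two opposite Stokes matrices and its diagonal formal monodromy have trivial product. So all three are trivial and the group is a torus. Both possibilities are excluded. The form of the coefficients now gives $\deg\Delta-2\ge1/42$.

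The restriction of $d\psi$ to the leaves is a nonzero section of $K_{\mathcal F}+2B$. We claim that its zero divisor $T$ satisfies $T\ge\psi^*\Delta$. Let $C$ have multiplicity $m$ in a fiber, and let $w$ be the pullback of a local coordinate on $\mathbb P^1$.

* If $C$ is not invariant, then $C\not\subset P$. So $\kappa=0$ and $e\mid m$, and $\operatorname{ord}_CT\ge m-1\ge m(1-1/e)$.
* If $C$ is invariant, then $\operatorname{ord}_CT\ge m$, which suffices when $\kappa=0$.
* If $C$ is invariant and $\kappa>0$, note that near a general point of $C$ the connection is equivalent to one depending only on $z$. So the polar part of its exponential factor $\lambda w^{-\kappa}+\cdots$ depends only on $z$. Hence $w^{-\kappa-1}dw$ has no pole when restricted to the leaves, and $\operatorname{ord}_CT\ge m(1+\kappa)$.

It follows that $\deg B\le42\deg K_{\mathcal F}$, so $\deg T$ is bounded. The part of $P$ contained in fibers is at most $2T$.

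Suppose that an invariant curve dominates the base. The foliation $\mathcal F$ is the pullback of a Riccati equation by a dominant map $(\psi,u)$, and the image of this curve is an algebraic solution. As the Galois group is not virtually abelian, there is only one such solution. We normalize it to $u=\infty$. Then $\mathcal F$ is defined by
$$du-\big(a_1(\psi)u+a_0(\psi)\big)d\psi .$$
Blow up so that $\psi$ becomes a morphism, and denote the transforms by primes. Among the curves dominating the base, this form has poles along the invariant ones and zeros along none. Hence the invariant ones satisfy
$$\sum C'\cdot B'\le N'\cdot B'\le N\cdot B .$$
So their number is bounded. Each is smooth, which gives $0<C\cdot B\le C'\cdot B'+B^2$, a bounded number.

If $L\ne0$, then $L\cdot B\ne0$. Otherwise $B$ would be proportional to $L$ by the Hodge index theorem, and $C\cdot B$ would vanish. Thus Lemma 3.5 bounds $\deg C$. Finally, $\kappa_C=0$ for these curves.

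*Case 3: property (3) holds and property (2) does not.* All multiplicities of $P$ are at most two. If $L=0$, then every component of $P$ meets $\Sigma$ and has bounded degree. So assume that $L\ne0$.

The map to the Shimura orbifold lifts to an equivariant map $(\Xi_1,\dots,\Xi_r)$ with values in $\mathbb D^r$. By Riemann's extension theorem, it is defined on the universal cover of $X\setminus P$. Choose a neat normal subgroup $\Lambda'\subset\Lambda$ of finite index. Let $\pi:X'\to X$ be a normal crossing compactification of the corresponding cover of $X\setminus P$. We use the following standard facts [Bo, Mu, Kaw].

* The map extends to a morphism $\Xi$ from $X'$ to the Baily–Borel compactification of $\mathbb D^r/\Lambda'$, whose boundary is finite.
* The canonical extensions $\mathcal L_j$ of the Hodge bundles $\Xi_j^*\Omega^1_{\mathbb D}$ are nef, and their sum is the pullback of an ample class by $\Xi$.
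* The differentials $d\Xi_j$ give maps $\mathcal L_j\to\Omega^1_{X'}(\log\pi^{-1}P)$.

No $\Xi_j$ is constant, since the monodromy is not abelian. Moreover, $\Xi$ is generically finite. Otherwise its fibers would descend to a pencil on $X$. The monodromy of a general member would be a finite normal subgroup of a Zariski dense subgroup of $\mathrm{PGL}_2$, hence trivial. By regularity, property (2) would hold.

Every component $C'$ of $\pi^{-1}P$ is contracted by $\Xi$. If the local monodromy around $C'$ is nontrivial, then $C'$ maps to the boundary. If it is trivial, then $h$ is meromorphic at general points of $C'$. It is constant on $C'$, because $C'$ is invariant. So the monodromy along $C'$ fixes a point of $\mathbb P^1$ and is solvable. A family of abelian varieties over a curve with solvable monodromy is isotrivial [De, §4.2], which proves the assertion.

Put $A_j=\pi_*\mathcal L_j/\deg\pi$. These classes are nef and orthogonal to the components of $P$. Since $\sum\mathcal L_j$ is nef and big, the Hodge index theorem gives a $j$ with $A_j\cdot L\ne0$.

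The level sets of $\Xi_j$ define a foliation on $X$. Let $N_j$ be its normal bundle, and let $Z_j$ be the closure of the zero divisor of $d\Xi_j$ on $X\setminus P$. Then $A_j\equiv -N_j-Z_j$ modulo a $\mathbb Q$-divisor supported on $P$. By Lemma 3.5(2), $A_j\cdot L$ is an integer. Also, this foliation is not $\mathcal F$, for then $N_j=N$, the divisor $Z_j$ would be invariant, and $A_j\cdot L$ would vanish.

Thus the restriction of $d\Xi_j$ to the leaves of $\mathcal F$ is a nonzero rational map $\mathcal L_j\to\pi^*K_{\mathcal F}$. As $P$ is invariant, it has no pole along any curve not contracted by $\pi$. Hence $\deg A_j\le\deg K_{\mathcal F}$, and Lemma 3.5 bounds the degree of each component of $P$. No component has class in $\mathbb ZL$, since it is orthogonal to $A_j$. So each meets $\Sigma$, and there are at most $2|\Sigma|$ of them. ∎

### 3.5. Non-projective case

Renumber $\Pi$ so that $\partial_1,\dots,\partial_{\ell'}$ span a complement of $\mathcal V$. For $i>\ell'$, let $\partial_i'\in\mathcal V$ be the projection of $\partial_i$ along this complement, and let $g_i$ solve (5) for $\partial_i'$.

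**Proposition 3.10.** *If (4) has no solution, then the leaders are $\partial_iY$ for $i>\ell'$, and the groupoid is defined by*
$$\partial_i'Y+g_i(x,y)\,\partial_yY=g_i(c,Y),\qquad i>\ell'.$$
*In particular, $I=0$ if $\mathcal V=0$.*

*Proof.* The derivation $\partial_i'+g_i\partial_y$ commutes with $D$, hence with $\tau$. So $\varphi$ satisfies these equations. It remains to prove that the derivatives of $\varphi$ with respect to $\partial_y,\partial_1,\dots,\partial_{\ell'}$ are algebraically independent over $K(c)$. Suppose that they are not.

Let $E=\bigcup E_\theta$. Our derivations act on $\Omega_{E/K(c)}$. The element $\vartheta=d\varphi/\varphi_y$ is killed by $\partial_c$ and by $\nabla=D-f_y$. By assumption, its derivatives with respect to $\partial_y,\partial_1,\dots,\partial_{\ell'}$ are linearly dependent over $E$. All of them are killed by $\partial_c$, so they are dependent over $E^{\partial_c}=K$.

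Let $Q\in K[\partial_y,\partial_1,\dots,\partial_{\ell'}]$ be the monic operator killing $\vartheta$ whose leading monomial $\partial_y^r\theta$ is least. The operator $[\nabla,Q]+rf_yQ$ lies in the same ring, kills $\vartheta$, and involves only lower monomials. Hence
$$[\nabla,Q]=-rf_yQ.\tag{11}$$
Write $Q=\sum Q_{\theta'}\theta'$ with $Q_{\theta'}\in K[\partial_y]$. Then $Q_\theta=\partial_y^r+p_1\partial_y^{r-1}+p_2\partial_y^{r-2}+\cdots$ also satisfies (11). If $r\ge1$, comparing the coefficients of $\partial_y^{r-1}$ gives
$$Dp_1+f_yp_1+\tfrac12r(3-r)f_{yy}=0.$$
For $r\ne3$, this yields a solution of (3). For $r=3$ and $p_1\ne0$, it yields a solution of (2). For $r=3$ and $p_1=0$, the next coefficient shows that $p_2/2$ solves (4). All three are excluded, so $r=0$. Also $\theta\ne1$, because $\varphi$ is transcendental.

Suppose that $M\in K[\partial_y]$ has leading term $p\,\partial_y^j$ and that $[\nabla,M]$ has order less than $j$. Then $Dp=jf_yp$. As (2) has no solution, this forces $j=0$ and $p\in\mathbf k$. In particular, $Q_{\theta'}\in\mathbf k$ whenever $\deg\theta'=\deg\theta$.

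Take a divisor $\theta''=\prod\partial_i^{n_i}$ of $\theta$ of degree $\deg\theta-1$. The coefficient of $\theta''$ in (11) gives
$$[\nabla,Q_{\theta''}]=(\partial f)\,\partial_y-\partial f_y,\qquad \partial=\sum_{i\le\ell'}(n_i+1)Q_{\partial_i\theta''}\,\partial_i\ne0 .$$
By the preceding paragraph, $Q_{\theta''}$ has order at most one. Its coefficient of $\partial_y$ then solves (5). So $\partial\in\mathcal V$, a contradiction. ∎

### 3.6. Projective case

Let $q$ solve (4). Choose $(x_0,y_0)\in\mathbb Q^2$ at which $f$ and $q$ are regular. Let $U$ be the fundamental matrix of (6) over $\mathbf k[[x-x_0,y-y_0]]$ with $U(x_0,y_0)=1$. The derivations in $\Pi$ act on its coefficients.

Substitute $x=x_0+s$ and $y=y_0+\lambda s$, so that $K=\mathbf k(\lambda)(s)$. Then $U$ solves a system
$$\partial_sU=AU,\qquad A\in\mathfrak{sl}_2\big(\mathbf k(\lambda)(s)\big).\tag{12}$$
Its entries lie in $\mathbf k(\lambda)[[s]]$, so they generate a parameterized Picard–Vessiot extension for (12). In particular, Kovacic's algorithm determines $G^\circ$, which is nontrivial.

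We may assume that $G^\circ$ is not a torus. Indeed, if it is, then $(h_y/h)^2$ solves (2) with $j=2$ for a suitable $h$. Find a solution of that equation by search, and replace $q$ by the structure that it defines. The new group has $G^\circ=\mathbb G_a$.

**Proposition 3.11.** *For every $\theta$,*
$$\operatorname{tr.deg}_{K(c)}E_\theta=\operatorname{tr.deg}_KK(\theta'U:\theta'\le\theta).$$

*Proof.* Put $R=K(\theta'\partial_y^jh:\theta'\le\theta,\ j\ge0)$. The field on the right has degree at most two over $R$. The extension $R/K$ is Picard–Vessiot for $\partial_x,\partial_y$. Its group $G_\theta$ maps onto $G$ with unipotent kernel. Let $\mathfrak g=\operatorname{Lie}G_\theta$.

We first show that $R^D$ is algebraic over $\mathbf k(h)$. Let $r$ be its transcendence degree over this field. The invariants of $G_\theta^\circ$ in $R^D$ are algebraic first integrals, so they lie in $\mathbf k$. By Rosenlicht's theorem, $\mathfrak g$ spans the $(r+1)$-dimensional space $\operatorname{Der}_{\mathbf k}R^D$ over $R^D$.

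The derivation $\delta=h_y^{-1}\partial_y$ commutes with $D$, and its field of constants in $R^D$ is $\mathbf k$. For $\xi\in\mathfrak g$, we have $\xi(h)=p_\xi(h)$ for a polynomial $p_\xi$ of degree at most two. Then $[\xi,\delta]=-p_\xi'(h)\delta$. Hence the derivation
$$\xi'=\xi-p_\xi(h)\delta$$
of $R^D$ kills $h$ and commutes with $\delta$. Such derivations are independent over $R^D$ as soon as they are independent over $\mathbf k$. So $\mathfrak s=\{\xi:\xi'=0\}$ has codimension at most $r$ in $\mathfrak g$, and it therefore acts nontrivially on $R^D$.

The space $\mathfrak s$ consists of the elements that act on $R^D$ as multiples of $\delta$, so it is an ideal. Its image in $\operatorname{Lie}G$ is a nonzero ideal. As $G^\circ$ is not a torus, this image contains a nonzero nilpotent element. A preimage $\xi\in\mathfrak s$ is nilpotent and generates a subgroup $\mathbb G_a$. The invariants of this subgroup in $R^D$ are the constants of $p_\xi(h)\delta$, namely $\mathbf k$. Thus $\operatorname{tr.deg}_{\mathbf k}R^D=1$, as claimed.

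Now work in $R((c-x))$. The field $\tau(R)$ consists of $D$-constants, so it is linearly disjoint from $R$ over $R^D=\tau(R^D)$. Therefore
$$\operatorname{tr.deg}_RR\,\tau(R)=\operatorname{tr.deg}_{R^D}R=\dim G_\theta+1 .$$

Next, $R\,\tau(R)=R\,E_\theta$. Indeed, $\tau(h)=h$. By (1), the elements $\tau(\theta'\partial_y^jh)$ are obtained from $h$ by applying the operators $\varphi_y^{-1}\partial_y$ and $\partial_i-(\partial_i\varphi)\varphi_y^{-1}\partial_y$. This gives one inclusion. For the other, apply $\theta'\partial_y^j\neq 1$ to $\tau(h)=h$ and use (1). The result expresses $\tau(h_y)\,\theta'\partial_y^j\varphi$ through $R$, $\tau(R)$, and lower derivatives of $\varphi$, and we conclude by induction.

Finally, $R$ and $E_\theta\subset K((c-x))$ are linearly disjoint over $K$. So $\operatorname{tr.deg}_KE_\theta=\dim G_\theta+1$, which is the assertion. ∎

By [CS], the right-hand side in Proposition 3.11 equals the transcendence degree of the derivatives $\theta'Z$, $\theta'\le\theta$, of a generic point $Z$ of the identity component of the parameterized Galois group of (12). That group is calculated by the algorithm of [Dr, Ar]. Differential elimination then gives its leaders for a ranking that compares $\theta$ first. Hence $a(\theta)$ is the number of entries $Z_{ij}$ for which $\theta Z_{ij}$ is not a derivative of a leader. This finite description of $a$ gives the leaders of $I$ and completes the proof of Theorem 3.1.

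*Proof of Corollary 3.2.* Rational and Riccati first integrals are covered by Propositions 3.7 and 3.9.

Equation (3) is solvable if and only if $a(1)\le2$. Indeed, a solution $b$ gives the relation $\varphi_{yy}/\varphi_y+\tau(b)\varphi_y=b$. Conversely, if $D$ is not integrable and $a(1)\le2$, then we are in the situation of Section 3.6 with $\dim G\le2$. So $G$ fixes a point of $\mathbb P^1$, and $b=h_{yy}/h_y$ lies in $K$ for a suitable $h$.

Hypertranscendence in the initial value means that $a(1)=\infty$.

For the parameter $t_1$, take $\Pi=\{\partial_1\}$. If $\partial_1f=0$, then $\partial_1\varphi=0$. Otherwise, we claim that $\varphi$ is $\partial_1$-algebraic if and only if $\sum_\theta a(\theta)<\infty$, which can be read from the leaders. Sufficiency is clear. For necessity, suppose that $\partial_1^r\varphi$ lies in the algebraic closure $E'$ of the field generated over $K(c)$ by the derivatives of total order less than $r$. The field $E'$ is stable under $D$. For $i+j=r$, we have
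$$D(\partial_1^i\partial_y^j\varphi)\equiv-i\,(\partial_1f)\,\partial_1^{i-1}\partial_y^{j+1}\varphi-jf_y\,\partial_1^i\partial_y^j\varphi\pmod{E'} .$$
By induction on $j$, all derivatives of order $r$ lie in $E'$. Then so do all higher derivatives, and the sum is finite. ∎
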